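\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ql}{\mathbb Q_\ell}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\qu}{\mathrm{qu}}
\newcommand{\crys}{\mathrm{crys}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\spe}{\mathrm{sp}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{subsection}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
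\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\title{Specialization of N\'eron--Severi groups via Brauer groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a smooth proper family over a smooth variety, defined over a finitely generated field of characteristic $p>0$. Ambrosi proved that the geometric Picard rank does not jump at a Galois-generic point, provided that the family is projective or that the point lies in a suitable dense open subset. We give a short proof which uses no $p$-adic local systems and needs neither proviso. The passage from $\ell$ to $p$ is a count of unramified Brauer classes, and comes down to the theorem of Katz and Messing for smooth projective varieties over finite fields.
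\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Conventions}
Fix a prime $p$ and an algebraic closure $\F$ of $\F_p$. The letter $\ell$ denotes a prime different from $p$, and $\lambda$ denotes any prime, possibly $p$. Varieties are reduced, separated and of finite type. By \cite[Theorem 4.1]{dJ96}, an integral $\F$-variety has a smooth alteration, which can be taken projective if the variety is proper.

For an abelian group $M$ set $V_\lambda M:=(\varprojlim_n M[\lambda^n])\otimes\Q$. For a scheme $S$ set $\Br(S):=H^2(S,\Gm)$ and
\[
H^2(S,\Z_\lambda(1)):=\varprojlim_n H^2_{\fppf}(S,\mu_{\lambda^n}),\quad
H_\lambda(S):=H^2(S,\Z_\lambda(1))\otimes\Q,\quad
V_\lambda(S):=V_\lambda\Br(S).
\]
The system $\Pic(S)/\lambda^n$ has surjective transition maps, so Kummer theory gives a surjection $H_\lambda(S)\to V_\lambda(S)$ which kills Chern classes. If $S$ is smooth and proper over an algebraically closed field, the sequence
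\begin{equation}\label{kummer}
0\to\NS(S)\otimes\Q_\lambda\to H_\lambda(S)\to V_\lambda(S)\to0
\end{equation}
is exact, and $\rho(S)$ denotes the rank of $\NS(S)$.

\subsection{Summary}
Galois-genericity is an $\ell$-adic condition, whereas deformations of line bundles in characteristic $p$ are governed by $p$-adic cohomology. In \cite{Amb23} the two are linked through overconvergent $F$-isocrystals on the base of the family. Here we work on the total space instead. The number of $p$-adic classes available for deforming line bundles turns out to be the generic Picard rank plus a signed sum of four birational invariants; see \eqref{formula}. Each invariant is computed on a smooth projective variety over a finite field, where $\ell$ and $p$ are known to give the same answer.

\subsection{Galois-generic and N\'eron--Severi generic points}
Let $k$ be a finitely generated field of characteristic $p$. Let $f:Y\to X$ be a smooth proper morphism, where $X$ is a smooth geometrically connected $k$-variety with generic point $\eta$. Let $x\in X$ be any point, not necessarily closed. There is an injective specialization map
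\[
\spe_{\eta,x}:\NS(Y_{\overline\eta})\otimes\Q\hookrightarrow\NS(Y_{\overline x})\otimes\Q,
\]
compatible with an identification $H^2(Y_{\overline\eta},\Ql(1))\simeq H^2(Y_{\overline x},\Ql(1))$, and the two N\'eron--Severi groups do not change when the algebraically closed fields are enlarged \cite[Propositions 3.1 and 3.6]{MP12}. Write $\Pi_x\subseteq\Pi$ for the images of $\pi_1(x)$ and $\pi_1(X)$ in $\GL(H^2(Y_{\overline\eta},\Ql(1)))$.

\begin{definition}
The point $x$ is \emph{Galois-generic} if $\Pi_x$ is open in $\Pi$ for some $\ell$, and \emph{strictly Galois-generic} if $\Pi_x=\Pi$ for some $\ell$. It is \emph{$\NS$-generic} if $\spe_{\eta,x}$ is bijective, and \emph{arithmetically $\NS$-generic} if $\spe_{\eta,x}$ maps the $\pi_1(\eta)$-invariants onto the $\pi_1(x)$-invariants.
\end{definition}

\begin{theorem}\label{main}
For every smooth proper $f:Y\to X$ as above, Galois-generic points are $\NS$-generic, and strictly Galois-generic points are arithmetically $\NS$-generic.
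\end{theorem}

This contains the main theorem of \cite{Amb23}, which is the same assertion for $f$ projective, and for $f$ proper after shrinking $X$.

\subsection{Earlier proofs}
The analogue in characteristic zero is due to Andr\'e \cite{And96}; for divisors it follows from the theorem of the fixed part and the Lefschetz $(1,1)$-theorem. In characteristic $p$, Christensen \cite{Chr18} proved the existence of $\NS$-generic closed points by the analytic method of \cite{MP12}, without relating them to Galois-generic points.

Ambrosi's proof has two halves: transfer the Galois-generic hypothesis to $p$-adic cohomology by comparing dimensions, then deform line bundles. We keep this plan. For the first half, he shows that the crystalline higher direct images are overconvergent, building on Shiho's relative rigid cohomology. He then applies Kedlaya's full faithfulness theorem, and the trace formula and the theory of weights for overconvergent $F$-isocrystals. (Overconvergence has since been proved by motivic homotopy theory as well \cite{EV24}.) For the second half, he uses Morrow's crystalline variational Tate theorem \cite{Mor19a}. That theorem requires projectivity, so proper morphisms need a further argument.

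None of these results is used below. Crystalline cohomology appears only for individual smooth projective varieties, with constant coefficients. Apart from standard material on Picard schemes and formal schemes, the results we quote are collected in Facts \ref{brauer}, \ref{projective} and \ref{deligne}.

\subsection{Strategy}
\subsubsection{Deforming line bundles}
The local input is the following elementary statement.

\begin{proposition}\label{deform}
Let $\Omega$ be an algebraically closed field of characteristic $p$, and let $S$ be a smooth proper $\Omega[[t]]$-scheme with special fibre $S_0$. Let $\alpha\in H^2(S,\Z_p(1))$ and $L_0\in\Pic(S_0)$ satisfy $\alpha|_{S_0}=c_1(L_0)$. Then $L_0$ extends to a line bundle $L$ on $S$ with $c_1(L)=\alpha$.
\end{proposition}

This criterion goes back to de Jong, in flat cohomology, and to Morrow; see \cite[Section 3.2]{Mor19b} and also \cite[Section 3]{LP19}. We include a direct proof by torsors, based on the same idea.

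\subsubsection{From $\ell$ to $p$}
For every smooth connected $\F$-variety $U$ we define a subspace $T_\lambda(U)\subseteq H_\lambda(U)$ (Definition \ref{admissible}). These subspaces contain the Chern classes of line bundles and are preserved by all pullbacks. We compute their images in the fibres of a family under the following mild assumptions.

\begin{definition}\label{split}
Let $\cX$ be a smooth connected $\F$-variety with function field $K$, and let $\overline\eta$ be any geometric point over its generic point. A smooth proper morphism $\mathfrak f:\cY\to\cX$ with geometrically connected fibres is \emph{split} if:
\begin{enumerate}
\item $\cY_K$ has a $K$-point, and the Albanese morphism of $\cY_{\overline K}$ based at this point is defined over $K$;
\item $\Pic(\cY)\to\NS(\cY_{\overline\eta})$ is surjective;
\item for some model $\cY_0\to\cX_0$ over a finite field, the Zariski closure $G$ of the image of $\pi_1(\cX_0)$ in $\GL(H^2(\cY_{\overline\eta},\Ql(1)))$ is connected.
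\end{enumerate}
In this case, $u(\mathfrak f)$ denotes the dimension of the largest $G$-stable subspace of $H^2(\cY_{\overline\eta},\Ql(1))$ on which $G$ acts unipotently.
\end{definition}

Since $G$ is connected, it does not change when the finite field is enlarged. Any such $\mathfrak f$ becomes split over any smooth connected $\cX'\to\cX$ whose function field is a large enough finite extension of $K$. For (2), this is because $\NS$ is finitely generated and line bundles extend from the generic fibre to the regular total space.

\begin{theorem}\label{ltop}
If $\mathfrak f:\cY\to\cX$ is split, the image of $T_p(\cY)\to H_p(\cY_{\overline\eta})$ has dimension $u(\mathfrak f)$.
\end{theorem}

Theorem \ref{main} follows by applying this twice, to a model of $X$ and to a model of $x$.

The closest work to Theorem \ref{ltop} concerns the Tate conjecture for divisors. Ertl, Keller and Qin \cite{EKQ} use unramified Brauer groups and alterations in place of smooth compactifications, and describe the unramified classes that die on the geometric generic fibre in terms of the Picard variety \cite[Theorem D]{EKQ}. Li and Qin \cite[Section 3]{LQ24} combine this with the Albanese morphism and a dimension count, which relies on overconvergent higher direct images. Sections \ref{secadm} and \ref{secalb} are variants of these ideas. What lets us dispense with overconvergence is to use generalized eigenspaces of Frobenius over $\F$, and to isolate the contribution of the Picard variety by the action of $-1$, as in Lieberman's trick.

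\subsection{Organization of the paper}
Theorem \ref{ltop} is proved in Section \ref{seccount} and Theorem \ref{main} in Section \ref{secmain}. Section \ref{secdeform}, which is independent of the others, proves Proposition \ref{deform}.

\section{Proof of Theorem \ref{ltop}}\label{seccount}
We show that the rank of $T_\lambda(\cY)\to H_\lambda(\cY_{\overline\eta})$ is independent of $\lambda$, and then compute it for $\lambda=\ell$. A \emph{function field} is a finitely generated extension of $\F$. The letter $P$ always denotes a smooth projective connected $\F$-variety.

\subsection{Admissible classes}\label{secadm}
A model over $\F_q$ of an $\F$-variety $U$ gives an $\F$-linear Frobenius endomorphism $\Fr$ of $U$. Let $\phi:=q^{-1}\Fr^*$ act on $H_\lambda(U)$ and $V_\lambda(U)$. On $H_\ell(U)=H^2(U,\Ql(1))$ this is the geometric Frobenius. For a vector space $M$ with an action of $\phi$, set
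\[
M^{\qu}:=\bigcup_{a,b\geq1}\ker\big((\phi^a-1)^b\big).
\]
Models and morphisms are defined over finite fields, so these subspaces are independent of the model and are preserved by pullbacks. The functor $M\mapsto M^{\qu}$ is exact on finite dimensional spaces.

\begin{fact}\label{brauer}\leavevmode
\begin{enumerate}
\item The Brauer group of a regular integral noetherian scheme injects into that of its function field \cite[Section 3.5]{CTS21}. It is unchanged by removing a closed subset of codimension $\geq2$ \cite[Theorem 1.1]{Ces19}.
\item A finite locally free morphism $e:S'\to S$ of degree $d$ has a corestriction $e_*:\Br(S')\to\Br(S)$, compatible with base change, with $e_*e^*=d$. If $e$ is Galois, $e^*e_*$ is the sum over the Galois group \cite[Section 3.8]{CTS21}.
\end{enumerate}
\end{fact}

For $U$ smooth and connected, we thus regard $V_\lambda(U)$ as a subspace of $V_\lambda(\F(U))$.

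\begin{lemma}\label{descent}
Let $e:U'\to U$ be an alteration of smooth connected $\F$-varieties, and let $\beta\in V_\lambda(\F(U))$. If $e^*\beta\in V_\lambda(U')^{\qu}$, then $\beta\in V_\lambda(U)^{\qu}$.
\end{lemma}
\begin{proof}
The morphism $e$ is finite and flat outside a closed subset of $U$ of codimension $\geq2$. By Fact \ref{brauer}, $\beta=e_*e^*\beta/\deg(e)$ lies in $V_\lambda(U)$. It lies in $V_\lambda(U)^{\qu}$ because $e^*$ is injective and commutes with $\phi$.
\end{proof}

\begin{definition}\label{admissible}
Let $U$ be a smooth connected $\F$-variety. A class $\beta\in V_\lambda(U)$ is \emph{admissible} if $h^*\beta\in V_\lambda(P)^{\qu}$ for every $P$ and every rational map $h:P\dashrightarrow U$, dominant or not. Write $B_\lambda(U)$ for the space of admissible classes, and $T_\lambda(U)$ for its preimage in $H_\lambda(U)$.
\end{definition}

By definition, $B_\lambda$ and $T_\lambda$ are preserved by all pullbacks, and $T_\lambda(U)$ contains $c_1(\Pic(U))$. Admissibility can be tested on a single dominant map.

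\begin{lemma}\label{onetest}
Let $\beta\in V_\lambda(\F(U))$. If $g^*\beta\in V_\lambda(P)^{\qu}$ for one dominant rational map $g:P\dashrightarrow U$, then $\beta$ lies in $V_\lambda(U)^{\qu}$ and is admissible.
\end{lemma}
\begin{proof}
Choose an integral compactification $\overline U$ of $U$. After altering $P$, we may assume that $g$ is a surjective morphism $P\to\overline U$. Let $\gamma\in V_\lambda(P)^{\qu}$ be the class extending $g^*\beta$.

Let $h:Q\dashrightarrow U$ be a rational map from an integral proper variety. There are a smooth projective alteration $e:Q'\to Q$ and a morphism $h':Q'\to P$ with $gh'=he$. Indeed, take a closed point of the nonempty scheme $\Spec\F(Q)\times_{\overline U}P$, and alter its closure in $Q\times P$.

First take $Q=\overline U$ and $h=\mathrm{id}$. The generic fibre of $g$ is regular and integral, so $g^*\beta=\gamma$ on it by Fact \ref{brauer}(1). Hence $e^*\beta=h'^*\gamma$ in $V_\lambda(\F(Q'))$. Lemma \ref{descent}, applied to $e^{-1}(U)\to U$, gives $\beta\in V_\lambda(U)^{\qu}$.

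By Fact \ref{brauer}(1) again, $g^*\beta=\gamma$ now holds on all of $g^{-1}(U)$. So for $Q$ smooth projective and $h$ arbitrary, $e^*h^*\beta=h'^*\gamma$ lies in $V_\lambda(Q')^{\qu}$. Lemma \ref{descent} gives $h^*\beta\in V_\lambda(Q)^{\qu}$.
\end{proof}

Every $U$ is dominated by some $P$, so the lemma has the following consequences.

\begin{corollary}\label{birational}\leavevmode
\begin{enumerate}
\item $B_\lambda(U)\subseteq V_\lambda(U)^{\qu}$, with equality if $U$ is projective.
\item The subspace $B_\lambda(U)$ of $V_\lambda(\F(U))$ depends only on $K=\F(U)$. We denote it by $B_\lambda(K)$.
\item For any extension $K\subseteq K'$ of function fields, $B_\lambda(K)$ is the preimage of $B_\lambda(K')$ in $V_\lambda(K)$.
\end{enumerate}
\end{corollary}

If $\Gamma$ is a finite group of $\F$-automorphisms of $K$, then $V_\lambda(K^\Gamma)=V_\lambda(K)^\Gamma$ by Fact \ref{brauer}(2). Hence (3) gives
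\begin{equation}\label{invariants}
B_\lambda(K^\Gamma)=B_\lambda(K)^\Gamma.
\end{equation}

\subsection{Independence of the prime}
Write $H^2_{\crys}$ for rational crystalline cohomology and $F$ for its semilinear Frobenius.

\begin{fact}\label{projective}\leavevmode
\begin{enumerate}
\item For every function field $K$, there are a variety $P$ and a finite group $\Gamma$ of automorphisms of $P$ such that $\F(P)^\Gamma$ is a finite purely inseparable extension of $K$ \cite[Theorem 7.3]{dJ96}.
\item For every model of $P$ over a finite field, $\Fr^*$ has the same characteristic polynomial on $H^2(P,\Ql)$ and on $H^2_{\crys}(P)$, and this polynomial has rational coefficients \cite[Theorem 1]{KM74}.
\item For $S$ smooth and projective over an algebraically closed field of characteristic $p$, one has $H_p(S)=H^2_{\crys}(S)^{F=p}$, functorially in $S$ \cite[II, Th\'eor\`eme 5.5]{Ill79}.
\end{enumerate}
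\end{fact}

\begin{proposition}\label{independence}
For every function field $K$, the number $b(K):=\dim_{\Q_\lambda}B_\lambda(K)$ is finite and independent of $\lambda$.
\end{proposition}
\begin{proof}
Take $P$ and $\Gamma$ as in Fact \ref{projective}(1). The absolute Frobenius acts on Brauer groups as multiplication by $p$, so a finite purely inseparable extension does not change $V_\lambda$. By Corollary \ref{birational} and \eqref{invariants}, $B_\lambda(K)=(V_\lambda(P)^\Gamma)^{\qu}$. Since $\phi$ has finite order on $\NS(P)\otimes\Q$, the sequence \eqref{kummer} gives
\[
\dim B_\lambda(K)=\dim\,(H_\lambda(P)^\Gamma)^{\qu}-\dim\,(\NS(P)\otimes\Q)^\Gamma.
\]

Choose a model of $(P,\Gamma)$ over $\F_q$. For $\gamma\in\Gamma$ and $n\geq1$, the map $\gamma\circ\Fr^n$ is the Frobenius endomorphism of a twisted form of $P$ over $\F_{q^n}$. By Fact \ref{projective}(2), it has the same trace on $H^2(P,\Ql)$ and on $H^2_{\crys}(P)$. Averaging over $\Gamma$ shows that $\phi$ has the same characteristic polynomial on $H_\ell(P)^\Gamma$ and on $H^2_{\crys}(P)^\Gamma$. So $(H_\ell(P)^\Gamma)^{\qu}$ has the same dimension as $D:=(H^2_{\crys}(P)^\Gamma)^{\qu}$.

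The space $D$ is stable under $F$. It has pure slope $1$, because the eigenvalues of $\Fr^*$ on it are $q$ times roots of unity. By the Dieudonn\'e--Manin classification, $\dim D=\dim_{\Q_p}D^{F=p}$. Finally, $D^{F=p}=(H_p(P)^\Gamma)^{\qu}$ by Fact \ref{projective}(3).
\end{proof}

\subsection{Restriction to the geometric generic fibre}\label{secalb}
Let $\mathfrak f:\cY\to\cX$ be split. Write $K=\F(\cX)$ and $S=\cY_K$. Let $s\in S(K)$ and $a:(S,s)\to(A,0)$ be the point and the Albanese morphism of Definition \ref{split}(1). Morphisms of smooth connected $K$-varieties spread out to morphisms of smooth connected $\F$-varieties. So the subspaces $B_\lambda(S):=B_\lambda(K(S))\subseteq V_\lambda(S)$ make sense for all such varieties, and are preserved by pullbacks.

\begin{proposition}\label{rank}
For every $\lambda$, the image of $T_\lambda(\cY)\to H_\lambda(S_{\overline\eta})$ has dimension
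\begin{equation}\label{formula}
\rho(S_{\overline\eta})+b(K(S))-b(K)-b(K(A))+b\big(K(A)^{\{\pm1\}}\big).
\end{equation}
In particular, this dimension is independent of $\lambda$.
\end{proposition}
\begin{proof}
The image contains $\NS(S_{\overline\eta})\otimes\Q_\lambda$ by Definition \ref{split}(2). By \eqref{kummer}, the quotient is the image of $B_\lambda(S)\to V_\lambda(S_{\overline\eta})$. Let $N(S)\subseteq V_\lambda(S)$ be the space of classes that vanish both at $s$ and on $S_{\overline\eta}$, and define $N(A)$ likewise. Writing $\beta=s^*\beta+(\beta-s^*\beta)$, we see that the kernel of $B_\lambda(S)\to V_\lambda(S_{\overline\eta})$ is $B_\lambda(K)\oplus(B_\lambda(S)\cap N(S))$. It remains to show that
\begin{equation}\label{kernel}
\dim\big(B_\lambda(S)\cap N(S)\big)=b(K(A))-b\big(K(A)^{\{\pm1\}}\big).
\end{equation}

\emph{Step 1: $a^*:N(A)\to N(S)$ is bijective.}
Consider the fppf Leray spectral sequence of $\Gm$ for $S\to\Spec K$. Its bottom row is split off by $s$. A Brauer class dies on $S_{\overline\eta}$ if and only if it dies over some fppf cover of $\Spec K$, that is, if and only if it maps to zero in $E_2^{0,2}$. Therefore
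\[
N(S)=V_\lambda H^1_{\fppf}(K,\Pic_{S/K}),
\]
functorially in the pointed smooth proper geometrically connected variety $(S,s)$; compare \cite[Section 3]{DAd24}.

The map $a^*$ identifies $A^\vee$ with the reduced identity component of $\Pic_{S/K}$. The quotient $C=\Pic_{S/K}/A^\vee$ is an extension of an \'etale group scheme, whose group of geometric points is finitely generated, by a finite group scheme. So $C(K)$ is finitely generated and $H^1_{\fppf}(K,C)$ has finite exponent. As $H^1(K,A^\vee)$ is torsion, the map $H^1(K,A^\vee)\to H^1_{\fppf}(K,\Pic_{S/K})$ has kernel and cokernel of finite exponent. It therefore induces an isomorphism on $V_\lambda$. The same holds with $A$ in place of $S$, so
\[
N(A)=V_\lambda H^1(K,A^\vee)=N(S).
\]

\emph{Step 2: a class $\beta\in N(A)$ is admissible if and only if $a^*\beta$ is.}
One direction is functoriality. For the other, recall that $a(S)$ generates $A$. So for $n$ large the morphism
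\[
\sigma:S^n\to A,\qquad(s_1,\dots,s_n)\mapsto a(s_1)+\dots+a(s_n)
\]
is surjective. Pullback of line bundles in $\Pic^0$ is additive in the morphism, so $\sigma^*=\sum_i\pr_i^*a^*$ as homomorphisms $A^\vee\to\Pic_{S^n/K}$. By Step 1, $\sigma^*\beta=\sum_i\pr_i^*a^*\beta$. If $a^*\beta$ is admissible, so is $\sigma^*\beta$, and then so is $\beta$ by Corollary \ref{birational}(3).

\emph{Step 3: $N(A)$ is the $(-1)$-eigenspace of $[-1]^*$ on $V_\lambda(A)$.}
The involution acts as $-1$ on $A^\vee$, hence on $N(A)$. On the other hand, it fixes the origin. It also acts trivially on $H^2=\bigwedge^2H^1$ of $A_{\overline\eta}$, both in $\ell$-adic and in crystalline cohomology, hence trivially on $V_\lambda(A_{\overline\eta})$ by Fact \ref{projective}(3) and \eqref{kummer}. So a class with $[-1]^*\beta=-\beta$ vanishes at the origin and on $A_{\overline\eta}$.

By the three steps, $B_\lambda(S)\cap N(S)$ is isomorphic to the $(-1)$-eigenspace of $[-1]^*$ on $B_\lambda(K(A))$. The $(+1)$-eigenspace is $B_\lambda(K(A)^{\{\pm1\}})$ by \eqref{invariants}. This proves \eqref{kernel}.
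\end{proof}

\subsection{The $\ell$-adic computation}
Keep $\mathfrak f$ split, and write $\cH:=H^2(\cY_{\overline\eta},\Ql(1))$. We need three standard consequences of Deligne's theory of weights.

\begin{fact}\label{deligne}\leavevmode
\begin{enumerate}
\item If $P^\circ\subseteq P$ is a dense open subset, $H_\ell(P)^{\qu}\to H_\ell(P^\circ)^{\qu}$ is surjective.
\item The restriction $H_\ell(\cY)\to\cH^{\pi_1(\cX)}$ is surjective.
\item The geometric fundamental group $\pi_1(\cX)$ acts semisimply on $\cH$.
\end{enumerate}
\end{fact}
\begin{proof}
(1) Let $D=P-P^\circ$ and $d=\dim P$. The cokernel of $H_\ell(P)\to H_\ell(P^\circ)$ embeds in $H^3_D(P,\Ql(1))$. This is dual to $H^{2d-3}(D,\Ql(d-1))$, which has weights $\leq-1$ by \cite[3.3.4]{Del80}. So no eigenvalue of $\phi$ on the cokernel is a root of unity.

(2) The complex $R\mathfrak f_*\Ql$ comes from a pure complex over a finite field \cite[6.2.6]{Del80}, and its cohomology sheaves are lisse. So the Leray spectral sequence degenerates by \cite[5.4.5]{BBD82}.

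(3) This is \cite[3.4.1(iii)]{Del80}.
\end{proof}

For $U$ smooth and connected, a class in $V_\ell(U)^{\qu}$ lifts to $H_\ell(U)^{\qu}$. It is therefore admissible, by Fact \ref{deligne}(1) applied to the domain of any $h:P\dashrightarrow U$. With Corollary \ref{birational}(1), this gives $B_\ell(U)=V_\ell(U)^{\qu}$.

It follows that $T_\ell(\cY)$ and $H_\ell(\cY)^{\qu}$ have the same image in $\cH$: both images contain $\NS(\cY_{\overline\eta})\otimes\Ql$, and they agree modulo this subspace. By Fact \ref{deligne}(2), the common image is
\[
M:=(\cH^{\pi_1(\cX)})^{\qu}.
\]

Let $\cH^u$ be the largest $G$-stable subspace of $\cH$ on which $G$ acts unipotently. The space $M$ is stable under $\pi_1(\cX_0)$, and an open subgroup of $\pi_1(\cX_0)$ acts unipotently on it. This subgroup has Zariski dense image in the connected group $G$, so $M\subseteq\cH^u$. Conversely, $\pi_1(\cX)$ acts on $\cH^u$ both unipotently and semisimply (Fact \ref{deligne}(3)), hence trivially. Since Frobenius is unipotent on $\cH^u$, we get $\cH^u\subseteq M$.

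Thus the image of $T_\ell(\cY)$ has dimension $u(\mathfrak f)$. By Proposition \ref{rank}, so does the image of $T_p(\cY)$. This proves Theorem \ref{ltop}.\qed

\section{Proof of Theorem \ref{main}}\label{secmain}

\subsection{Preliminary remarks}
As in \cite{Amb23}, the second assertion follows from the first. Indeed, if $\spe_{\eta,x}$ is bijective and $\Pi_x=\Pi$, then $\pi_1(x)$ and $\pi_1(\eta)$ act on the same space through the same group, and so have the same invariants.

Let $x\neq\eta$ be Galois-generic. Since $\spe_{\eta,x}$ is injective, we have to show that $\rho(Y_{\overline x})\leq\rho(Y_{\overline\eta})$. We may replace $X$ by a connected finite \'etale cover, $x$ by a point above it, and $k$ by the field of constants of the cover. By Stein factorization, we may then treat the components of $Y$ separately and assume that $f$ has geometrically connected fibres.

\subsection{Step 1: Spreading out}
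Spread $f$ out over a finitely generated subring of $k$. This gives a smooth proper family with geometrically connected fibres over a smooth connected $\F_p$-variety $X'$. The points $x$ and $\eta$ are points of $X'$, with the same residue fields and fibres as before.

Choose a smooth alteration $\cX$ of a connected component of $X'_\F$, with function field so large that the induced family $\mathfrak f:\cY\to\cX$ is split. Choose $z\in\cX$ above $x$ with residue field algebraic over $k(x)$. Finally, choose a smooth connected $\F$-variety $\cZ\to\cX$ whose generic point maps to $z$, and whose function field is a finite extension of the residue field of $z$, so large that $\mathfrak f_\cZ:\cY_\cZ\to\cZ$ is split.

Over a large finite field these data have models $\cZ_0\to\cX_0\to X'$. The function fields of $\cZ_0$ and $\cX_0$ are finite over $k(x)$ and $k(\eta)$, so the images of $\pi_1(\cZ_0)$ and $\pi_1(\cX_0)$ are open in $\Pi_x$ and $\Pi$ respectively. As $x$ is Galois-generic, both are open in $\Pi$. Their Zariski closures are connected, hence equal. Therefore
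\[
u(\mathfrak f_\cZ)=u(\mathfrak f)=:u.
\]

Choose a discrete valuation ring with fraction field $\F(\cX)$ that dominates $\cO_{\cX,z}$. Completing it and enlarging its residue field, we get a morphism $\Spec R\to\cX$, where $R=\Omega[[t]]$ and $\Omega$ is algebraically closed. It sends the closed point to $z$ and the generic point to the generic point. Take $\overline x=\Spec\Omega$, lifted to a geometric generic point of $\cZ$, and take for $\overline\eta$ a geometric generic point of $\Spec R$.

\subsection{Step 2: Comparing dimensions}
Consider the restriction maps
\[
r_\eta:T_p(\cY)\to H_p(Y_{\overline\eta}),\qquad
r_x:T_p(\cY)\to T_p(\cY_\cZ)\to H_p(Y_{\overline x}),
\]
and let $J$ be the image of $T_p(\cY_\cZ)$ in $H_p(Y_{\overline x})$. Theorem \ref{ltop}, applied to $\mathfrak f$ and to $\mathfrak f_\cZ$, gives
\[
\operatorname{rank}(r_\eta)=u=\dim J.
\]

We claim that $\ker r_x\subseteq\ker r_\eta$. Let $\alpha\in\ker r_x$. After multiplying by a positive integer, we may assume that $\alpha$ comes from a class in $H^2(\cY,\Z_p(1))$ that vanishes in $H^2(Y_{\overline x},\Z_p(1))$. By Proposition \ref{deform}, $\alpha|_{\cY_R}=c_1(L)$ for a line bundle $L$ that is trivial on the special fibre. Specialization is injective, so $L$ has class zero in $\NS(Y_{\overline\eta})\otimes\Q$. Hence $r_\eta(\alpha)=0$.

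It follows that $r_x$ has rank at least $u$. Its image lies in $J$, so it equals $J$.

\subsection{Step 3: Lifting line bundles}
Let $L_0\in\Pic(Y_{\overline x})$. Since $\mathfrak f_\cZ$ is split, $c_1(L_0)$ lies in $J$, and so in the image of $r_x$. Thus, for some $N\geq1$, the integral class $c_1(L_0^{\otimes N})$ is the restriction of an element of $H^2(\cY,\Z_p(1))$. By Proposition \ref{deform}, $L_0^{\otimes N}$ extends to $\cY_R$. So the specialization map $\NS(Y_{\overline\eta})\otimes\Q\to\NS(Y_{\overline x})\otimes\Q$ of $\cY_R$ is surjective, and $\rho(Y_{\overline x})\leq\rho(Y_{\overline\eta})$. This proves Theorem \ref{main}.\qed

\section{Proof of Proposition \ref{deform} (after de Jong and Morrow)}\label{secdeform}

\subsection{Notation}
Sheaves and torsors in this section are for the \'etale topology, and line bundles are viewed as $\cO^\times$-torsors. Write $\cO^\times/p^n$ for the quotient of $\cO^\times$ by $p^n$-th powers, and $L/p^n$ for the $\cO^\times/p^n$-torsor induced by a line bundle $L$. On a reduced $\F_p$-scheme the $p^n$-th power map is injective on $\cO^\times$, and the \'etale and fppf cohomology of $\Gm$ agree. So the Kummer sequence gives
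\[
H^2_{\fppf}(-,\mu_{p^n})=H^1(-,\cO^\times/p^n),
\]
compatibly with $n$, and $c_1(L)$ corresponds to $L/p^n$. This applies to $S$ and to $S_0$.

Represent $\alpha$ by $\cO_S^\times/p^n$-torsors $E_n$ with equivariant maps $E_{n+1}\to E_n$. Let $S_m\subseteq S$ be defined by $t^{p^m}=0$. All the $S_m$ have the same \'etale site. Let $E_{n,m}$ be the $\cO_{S_m}^\times/p^n$-torsor induced by $E_n$.

\subsection{Construction of $L$}
By hypothesis there are isomorphisms $L_0/p^n\simeq E_{n,0}$. For each $n$ they form a principal homogeneous set under $H^0(S_0,\cO^\times/p^n)=\Pic(S_0)[p^n]$, which is finite. So we can choose them compatibly with $n$.

The square
\[
\begin{tikzcd}
\cO_{S_n}^\times\arrow[two heads]{r}\arrow{d}&\cO_{S_n}^\times/p^n\arrow{d}\\
\cO_{S_0}^\times\arrow[two heads]{r}&\cO_{S_0}^\times/p^n
\end{tikzcd}
\]
is cartesian, because the map between the kernels of the rows is bijective. Surjectivity is clear. For injectivity, if $w^{p^n}\equiv1\pmod t$, then $w\equiv1\pmod t$ since $S_0$ is reduced, and hence $w^{p^n}\equiv1\pmod{t^{p^n}}$.

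Consequently
\[
L_n:=E_{n,n}\times_{E_{n,0}}L_0
\]
is an $\cO_{S_n}^\times$-torsor, that is, a line bundle on $S_n$. The natural maps $L_{n+1}\to L_n$ are equivariant, so they identify $L_{n+1}|_{S_n}$ with $L_n$. By Grothendieck's existence theorem \cite[5.1.4]{EGA}, the system $(L_n)$ comes from a line bundle $L$ on $S$ extending $L_0$.

\subsection{The Chern class of $L$}
Fix $n$. For $m\geq n$, the equivariant maps $L_m\to E_{m,m}\to E_{n,m}$ give isomorphisms
\begin{equation}\label{formal}
(L|_{S_m})/p^n\simeq E_{n,m},
\end{equation}
compatibly with $m$. It remains to algebraize them.

The absolute Frobenius $F_S$ of $S$ is finite and locally free. Let $\mathbf G$ be the group scheme of units of the $\cO_S$-algebra $F^n_{S*}\cO_S$, modulo $\Gm$. It is the complement of the norm hypersurface in a projective bundle, so it is smooth and affine over $S$. Its sheaf of sections over $S$ is $\cO_S^\times/p^n$. Since $(F_S^n)^{-1}(S_m)=S_{m+n}$, its sheaf of sections over $S_m$ is $\cO_{S_{m+n}}^\times/p^n$.

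The sheaf of isomorphisms $L/p^n\simeq E_n$ is thus represented by a $\mathbf G$-torsor $I$, which is affine and of finite type over $S$. The isomorphisms \eqref{formal} form a compatible system of sections of $I$ over all the $S_m$. As $S$ is proper over $\Omega[[t]]$, a morphism from its formal completion to that of a separated $\Omega[[t]]$-scheme of finite type is uniquely algebraizable \cite[5.4.1]{EGA}. So $I$ has a section over $S$. Hence $L/p^n\simeq E_n$ for every $n$, that is, $c_1(L)=\alpha$.\qed

\end{document}
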